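\documentclass{amsart}

\usepackage[a4paper,centering,textwidth=145mm,textheight=205mm]{geometry}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ngl}{\mathrm{neg}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\alt}{alt}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\title[Noether's problem for unitriangular groups]
{Noether's problem for unitriangular groups over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We compute the third unramified cohomology group of the complex
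  field of invariants of the group of unitriangular $3\times3$
  matrices over $\F_q$. It is zero when $q$ is a prime or $q=4$, and
  it is isomorphic to the additive group of $\F_q$ for all other $q$.
  For these other values of $q$, it follows that Noether's problem has
  a negative answer over every field of characteristic~$0$ for every
  nonabelian unitriangular group $U_n(\F_q)$. The same holds for the
  Sylow subgroups, in the defining characteristic, of all simple
  groups of Lie type of rank at least~$3$ over $\F_q$. The obstruction
  is a class of degree~$3$ built from the trace forms of $\F_q$. The
  appendix explains why it disappears for $q=4$.
\end{abstract}

\maketitle

For a finite group $G$ and a field $k$, let $k(G)$ be the subfield of
$k(x_g\mid g\in G)$ fixed under the regular action of $G$. Noether's
problem asks whether $k(G)$ is purely transcendental over $k$. Over
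$\C$, the first negative answers were obtained by
Saltman~\cite{Sal84} by means of the unramified Brauer group, which
Bogomolov~\cite{Bog} then described in terms of the cohomology of $G$.
Their counterexamples are $p$-groups built for the purpose. Much less
is known about the most familiar $p$-groups, namely the groups
$U_n(\F_q)$ of upper triangular $n\times n$ matrices with diagonal
entries~$1$ over the field with $q=p^f$ elements. For these groups the
answer is positive when $k$ has characteristic~$p$, as it is for every
$p$-group~\cite{Gas}. Over $\C$ it is positive for the abelian group
$U_2(\F_q)$, and for $U_3(\F_p)$ by a theorem of Chu--Kang~\cite{CK}.
Michailov~\cite{Mich} proved that the unramified Brauer group gives no
obstruction for any $U_n(\F_p)$. We show here that, for every $q$ that
is neither a prime nor~$4$, the answer is negative as soon as
$n\geq3$. Thus the Heisenberg groups over $\F_8$ and $\F_9$ are
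already counterexamples.

The obstruction lies in the unramified cohomology group
$H^3_{\nr}(\C(G),\Q/\Z)$ of Colliot-Th\'el\`ene--Ojanguren~\cite{CTO}.
By results of Saltman and Peyre, which are recalled in
Section~\ref{sec:prelim}, this group is the quotient of the group of
classes in $H^3(G,\Q/\Z)$ with trivial residues by the subgroup
generated by Chern classes. The same section collects the facts about
central extensions that are needed later.

In Section~\ref{sec:kappa} we determine the classes with trivial
residues for $G=U_3(\F_q)$. To each of them we attach an element
$c\in\F_q$, which we call its $\kappa$-invariant, see
Definition~\ref{def:kappa}. The trace form $z\mapsto\Tr(cz^2)$ on the
center of $G$ controls the restrictions of the class to certain small
subgroups. Every element of $\F_q$ occurs as a $\kappa$-invariant, and
the classes whose $\kappa$-invariant is zero vanish over $\C(G)$.

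Section~\ref{sec:nontriv} deals with Chern classes. When $q$ is not a
prime, the representations of $G$ restrict to these small subgroups
with high multiplicities. Unless $q=4$, this forces their Chern
classes to have trivial $\kappa$-invariant, and we obtain in
Theorem~\ref{thm:main} an isomorphism
\[
  H^3_{\nr}\bigl(\C(U_3(\F_q)),\Q/\Z\bigr)\simeq\F_q .
\]
Section~\ref{sec:Lie} draws the consequences for the groups
$U_n(\F_q)$ (Theorem~\ref{thm:Un}) and for Sylow subgroups of groups
of Lie type (Theorem~\ref{thm:Lie}). For the unitary groups in
dimension at least~$6$ and for type ${}^2E_6$, the conclusion holds
over every finite field other than $\F_2$.

Two cases of Noether's problem for $U_n(\F_q)$ are not decided in this
paper: the case where $q$ is a prime and $n\geq4$, and the case where
$q=4$ and $n\geq3$. The appendix shows that the third unramified
cohomology group vanishes for $U_3(\F_4)$, so the exception in
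Theorem~\ref{thm:main} cannot be removed.

The closest earlier results are the following. Groups with trivial
unramified Brauer group and nontrivial unramified cohomology in
degree~$3$ were constructed for odd $p$ by Peyre~\cite{Pey08}, in
order $p^{12}$, and by Hoshi--Kang--Yamasaki~\cite{HKY16}, in order
$p^9$. Like $U_3(\F_q)$, these groups are central extensions of one
elementary abelian group by another. The classes used there are
inflated from the abelian quotient, and
Proposition~\ref{prop:kernel} shows that such classes give nothing for
$U_3(\F_q)$. Further examples of order $3^5$, $5^5$ and $7^5$ were
found by computer in~\cite{HKY20}. The vanishing theorems of
Bogomolov--Petrov--Tschinkel~\cite{BPT} for groups of Lie type concern
coefficients prime to the defining characteristic. Finally, the device
of recognizing that a class is not a Chern class by restricting it to
a small subgroup is borrowed from the work of
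Johnson-Freyd~\cite{JF} and Johnson-Freyd--Treumann~\cite{JFT} on
sporadic groups.

\subsection*{Notation}

In the whole paper $p$ is a prime, $q=p^f$, and
$\Tr\colon\F_q\to\F_p$ is the trace map. For a group $G$ we abbreviate
\[
  H^n(G)=H^n(G,\Q/\Z),
\]
the action on the coefficients being trivial. If $G$ is finite and
$n\geq1$, we identify $H^n(G)$ with $H^{n+1}(G,\Z)$. For complex
representations $\rho$, $\rho'$ of $G$, the Chern class $c_2(\rho)$
and the product $c_1(\rho)c_1(\rho')$ are then elements of $H^3(G)$.
The embedding of $\F_p$ in $\Q/\Z$ that sends $1$ to $1/p$ induces
maps
\[
  \nu\colon H^n(G,\F_p)\to H^n(G).
\]
Composing $\nu$ with reduction of integral classes modulo $p$ gives
the Bockstein operation
$\beta\colon H^n(G,\F_p)\to H^{n+1}(G,\F_p)$, which is a graded
derivation. Cup products are denoted by juxtaposition. For an
elementary abelian $p$-group $E$, we write
$E^*=\Hom(E,\F_p)=H^1(E,\F_p)$.

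We refer to~\cite{JLY} for retract rationality and generic
polynomials. Stably rational extensions are retract rational, and over
an infinite field $k$ the group $G$ has a generic polynomial if and
only if $k(G)$ is retract rational over $k$. If $\C(G)$ is retract
rational over $\C$, then $H^3_{\nr}(\C(G),\Q/\Z)=0$, see~\cite{Mer}.

\section{Unramified classes and central extensions}
\label{sec:prelim}

In this section $G$ is a finite group. Since $G$ is a Galois group
over $\C(G)$, there is an inflation map
\[
  \iota\colon H^3(G)\to H^3(\C(G),\Q/\Z).
\]
A class $\omega\in H^3(G)$ is called \emph{negligible} if
$\iota(\omega)=0$, and \emph{unramified} if $\iota(\omega)$ lies in
$H^3_{\nr}(\C(G),\Q/\Z)$. These classes form subgroups
$H^3_{\ngl}(G)\subset H^3_{\nr}(G)$ of $H^3(G)$.

Let $g\in G$, and let $C(g)$ be its centralizer. We pull classes back
along the homomorphism $C(g)\times\Z\to G$ given by
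$(h,n)\mapsto hg^n$, and project on the second summand of
\[
  H^3(C(g)\times\Z)=H^3(C(g))\oplus H^2(C(g)).
\]
This defines the \emph{residue map}
$\partial_g\colon H^3(G)\to H^2(C(g))$.

\begin{thm}[Saltman, Peyre]
  \label{thm:Peyre}
  For every finite group $G$, the following hold.
  \begin{enumerate}
  \item[(a)]
    The group $H^3_{\ngl}(G)$ is generated by the classes $c_2(\rho)$
    and $c_1(\rho)c_1(\rho')$, where $\rho$ and $\rho'$ run over the
    irreducible complex representations of $G$.
  \item[(b)]
    A class $\omega\in H^3(G)$ is unramified if and only if
    $\partial_g\omega=0$ for all $g\in G$.
  \item[(c)]
    The map $\iota$ induces an isomorphism
    $H^3_{\nr}(G)/H^3_{\ngl}(G)\simeq H^3_{\nr}(\C(G),\Q/\Z)$.
  \end{enumerate}
\end{thm}

By~\cite[Cor.~3.1.3 and 3.1.9]{Pey99}, the negligible classes are the
second Chern classes of virtual representations. This is
statement~(a), by the Whitney formula. Statement~(b) is established in
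the proof of the main theorem of~\cite{Pey08}. The surjectivity in~(c)
is due to Saltman~\cite{Sal95}, and is also proved in~\cite{Pey08}.
All three statements are valid for groups of even order. (The prime
$2$ is inverted in the main theorem of~\cite{Pey08} only because the
negligible classes are replaced there by a possibly smaller group.)
\medbreak

Let $A$ be a finite abelian group and $\omega\in H^3(A)$. Evaluating
$\omega$ on Pontryagin products of three elements of $A=H_1(A,\Z)$
gives an alternating trilinear form $\alt(\omega)$ on $A$. Under the
identification $H^2(A)=\Hom(\Lambda^2A,\Q/\Z)$, we have
\begin{equation}
  \label{eq:alt}
  \partial_a\omega=\pm\alt(\omega)(a,\cdot\,,\cdot\,)
  \qquad\text{for $a\in A$.}
\end{equation}
In particular, if $\omega\in H^3_{\nr}(G)$, then $\alt(\omega|_A)=0$
for every abelian subgroup $A$ of $G$.

We need some standard facts on elementary abelian groups.

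\begin{lemma}
  \label{lem:elem}
  Let $E$ be an elementary abelian $p$-group.
  \begin{enumerate}
  \item[(a)]
    Let $w_1,\ldots,w_r$ be a basis of $E^*\otimes\F_q$, and extend
    $\beta$ linearly to $H^*(E,\F_q)$. Then $H^*(E,\F_q)$ is a free
    module over the polynomial ring
    $\F_q[\beta w_1,\ldots,\beta w_r]$, with the squarefree monomials
    in $w_1,\ldots,w_r$ as a basis.
  \item[(b)]
    In positive degrees, $\nu$ and $\beta$ have the same kernel. In
    degree~$2$, this kernel is $\beta(E^*)$.
  \item[(c)]
    There is an exact sequence
    \[
      0\to S^2E^*\to H^3(E)\xrightarrow{\alt}\Lambda^3E^*\to0,
    \]
    in which the first map is given by products of first Chern
    classes. Moreover,
    $\alt(\nu(\chi_1\chi_2\chi_3))=\chi_1\wedge\chi_2\wedge\chi_3$ for
    $\chi_1,\chi_2,\chi_3\in E^*$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For odd $p$, the ring $H^*(E,\F_p)$ is the tensor product of the
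  exterior algebra on $E^*$ and the symmetric algebra on $\beta(E^*)$.
  For $p=2$ it is the symmetric algebra on $E^*$, and
  $\beta\chi=\chi^2$ for $\chi\in E^*$, so that the $\beta w_i$ and
  the $w_i^2$ span the same subspace. This gives~(a). By the K\"unneth
  formula, $p$ annihilates $H^n(E,\Z)$ for $n\geq1$. Reduction modulo
  $p$ is therefore injective on this group, and (b) follows.
  Part~(c) is also a consequence of the K\"unneth formula,
  see~\cite[Lemma~3.1]{JFT}.
\end{proof}

For the rest of this section, we consider a central extension
\[
  1\to Z\to G\to V\to1
\]
in which $Z$ and $V$ are elementary abelian $p$-groups. Let
$e\in H^2(V,Z)$ be its class. Each $\lambda\in Z^*$ gives a class
$\lambda(e)\in H^2(V,\F_p)$, whose inflation to $G$ is zero. The
Hochschild--Serre spectral sequence
\[
  E_2^{a,b}=H^a\bigl(V,H^b(Z)\bigr)\Longrightarrow H^{a+b}(G)
\]
yields a filtration $H^3(G)=F^0\supset F^1\supset F^2\supset F^3$.
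Here $F^1$ is the kernel of restriction to $Z$, and $F^3$ consists of
the classes inflated from $V$. The group $F^2/F^3$ is a subquotient of
\[
  E_2^{2,1}=Z^*\otimes H^2(V,\F_p)=\Hom\bigl(Z,H^2(V,\F_p)\bigr).
\]
We say that $\varphi\in E_2^{2,1}$ is a \emph{leading term} of a class
$\omega$ if $\omega\in F^2$ and $\varphi$ represents the image of
$\omega$ in $F^2/F^3$. Leading terms are compatible with morphisms of
extensions, in particular with restriction to subgroups of $G$.

\begin{lemma}
  \label{lem:ext}
  With the notation above, the following hold.
  \begin{enumerate}
  \item[(a)]
    An element $\sum\lambda_i\otimes h_i\in E_2^{2,1}$ is a leading
    term of some class if and only if
    $\beta\bigl(\sum\lambda_i(e)h_i\bigr)=0$.
  \item[(b)]
    The leading terms of $\omega\in F^2$ form a coset of the subspace
    $B\subset E_2^{2,1}$ spanned by the elements
    $\lambda\otimes\mu(e)-\mu\otimes\lambda(e)$ with
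    $\lambda,\mu\in Z^*$. This coset is $B$ if and only if $\omega$ is
    inflated from $V$.
  \item[(c)]
    If $\varphi$ is a leading term of $\omega$ and $z\in Z$, then
    $\partial_z\omega=0$ if and only if
    $\varphi(z)=\lambda(e)+\beta v$ for some $\lambda\in Z^*$ and
    $v\in V^*$.
  \item[(d)]
    Every unramified class in $F^1$ lies in $F^2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The spectral sequence with coefficients in $\F_p$ is multiplicative,
  and its differential $d_2$ sends $\lambda\in Z^*$ to $\lambda(e)$,
  up to a sign that does not depend on $\lambda$. It maps to the
  spectral sequence with coefficients in $\Q/\Z$, and this map is
  bijective on the row $b=1$. In the latter spectral sequence we
  therefore have
  \[
    d_2(\lambda\otimes h)=\pm\nu\bigl(\lambda(e)h\bigr)
    \qquad\text{and}\qquad
    d_2\bigl(\nu(\lambda\mu)\bigr)
    =\pm\bigl(\lambda\otimes\mu(e)-\mu\otimes\lambda(e)\bigr).
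  \]
  The classes $\nu(\lambda\mu)$ span $E_2^{0,2}=H^2(Z)$, and
  $E_\infty^{2,1}=E_3^{2,1}$. Together with Lemma~\ref{lem:elem}(b),
  this proves (a) and~(b).

  For (c), view the map $G\times\Z\to G$, $(g,n)\mapsto gz^n$, as a
  morphism of extensions. It induces $\Z\to Z$ on the kernels and
  $G\to V$ on the quotients. Comparing the terms $E^{2,1}$, we obtain
  \[
    \partial_z\omega=\pm\Inf\nu\bigl(\varphi(z)\bigr)
    \qquad\text{in $H^2(G)$.}
  \]
  The kernel of $\Inf\colon H^2(V)\to H^2(G)$ is $d_2(E_2^{0,1})$,
  which consists of the classes $\nu(\lambda(e))$. Hence (c) follows
  from Lemma~\ref{lem:elem}(b).

  For (d), note that $F^1/F^2$ is a subgroup of
  $E_2^{1,2}=\Hom(V,H^2(Z))$. Let $\omega\in F^1$ and $g\in G$. Pulling
  back along $Z\times\Z\to G$, $(z,n)\mapsto zg^n$, we see that the
  homomorphism $V\to H^2(Z)$ attached to $\omega$ sends the image of
  $g$ to $\pm(\partial_g\omega)|_Z$. If $\omega$ is unramified, this
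  homomorphism is zero.
\end{proof}

\section{The invariant $\kappa$}
\label{sec:kappa}

In this section $q>2$ and $G=U_3(\F_q)$. We write the elements of $G$
as triples $(x,y,u)\in\F_q^3$, with product
\[
  (x,y,u)(x',y',u')=(x+x',\,y+y',\,u+u'+xy').
\]
The center $Z=\{(0,0,u)\}$ is also the commutator subgroup, and we
identify it with $\F_q$. The quotient is $V=\F_q^2$, and the class $e$
is represented by the cocycle $xy'$. A noncentral element $g$ is
conjugate to $gz$ for every $z\in Z$. Its centralizer is the inverse
image $A_L$ of the $\F_q$-line $L\subset V$ spanned by the image of
$g$. The groups $A_L$ are abelian.

To compute, we extend the coefficients from $\F_p$ to $\F_q$. For
$0\leq i<f$, consider the additive functions
\[
  x_i=x^{p^i},\qquad y_i=y^{p^i},\qquad u_i=u^{p^i}.
\]
The $x_i$ and $y_i$ form a basis of $V^*\otimes\F_q$, and the $u_i$
form a basis of $Z^*\otimes\F_q$. We set
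\[
  e_i=u_i(e)=x_iy_i\in H^2(V,\F_q).
\]
The Frobenius automorphism of the coefficient field raises the index
of $x_i$, $y_i$, $u_i$ and $e_i$ by $1$ modulo $f$. For $c\in\F_q$,
the element
\[
  \varphi_c=\sum_{i=0}^{f-1}c^{p^i}\,u_i\otimes e_i
\]
is fixed by this automorphism, so it belongs to $E_2^{2,1}$.
Explicitly, $\varphi_c(z)$ is the class of the cocycle
$\Tr(cz\,xy')$. We are going to show that the $\varphi_c$ account for
the leading terms of all the unramified classes.

We start with the subgroups that detect $c$. For a nonzero
$z\in\F_q$, let
\[
  G_z=
  \begin{cases}
    \{(a,bz,dz)\mid a,b,d\in\F_p\}&\text{if $p$ is odd,}\\
    \{(a,az,dz)\mid a,d\in\F_2\}&\text{if $p=2$.}
  \end{cases}
\]
This subgroup is isomorphic to $U_3(\F_p)$ if $p$ is odd, and it is
cyclic of order~$4$ if $p=2$. In both cases $G_z\cap Z=\F_pz$. Let
$V_z$ be the image of $G_z$ in $V$.

\begin{lemma}
  \label{lem:test}
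  Let $\omega\in H^3(G)$ be a class with leading term $\varphi_c$. The
  restriction of $\omega$ to $G_z$ is inflated from $V_z$ if and only
  if $\Tr(cz^2)=0$. If this holds for all $z\neq0$, then $c=0$.
\end{lemma}

\begin{proof}
  The restriction has a leading term that maps $z$ to the class of the
  cocycle
  \[
    \bigl((a,bz),(a',b'z)\bigr)\mapsto\Tr(cz^2)\,ab'
  \]
  on $V_z$, where $b=a$ and $b'=a'$ if $p=2$. The class of the cocycle
  $ab'$ is not zero in $H^2(V_z,\F_p)$: it is the product of two
  independent characters if $p$ is odd, and the square of a nonzero
  character if $p=2$. Since $G_z\cap Z$ is cyclic, the subspace $B$ of
  Lemma~\ref{lem:ext}(b) is zero for $G_z$. The first assertion
  follows. The second holds because the squares generate the additive
  group of $\F_q$ and the trace pairing is nondegenerate.
\end{proof}

\begin{prop}
  \label{prop:leading}
  Every $\omega\in H^3_{\nr}(G)$ has a leading term of the form
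  $\varphi_c$, for a unique $c\in\F_q$.
\end{prop}

\begin{proof}
  We first show that $\omega|_Z=0$. The subgroup $A=\{(x,0,u)\}$ is
  elementary abelian and normal, and $\alt(\omega|_A)=0$. By
  Lemma~\ref{lem:elem}(c), we may regard $\omega|_A$ as an element of
  $S^2A^*$, that is, as a quadratic form $P(x,u)$ on the $\F_p$-vector
  space $A$. This form is invariant under conjugation by $G$, hence
  $P(x,u)=P(x,0)$ whenever $x\neq0$. Write
  \[
    P(x,u)=P(x,0)+R(x,u)+P(0,u)
  \]
  with $R$ biadditive. Then $R(x,u)=-P(0,u)$ for all $x\neq0$. As
  $q>2$, there are nonzero $x$, $x'\in\F_q$ with $x+x'\neq0$, and
  the additivity of $R$ gives $P(0,u)=0$. Thus $\omega\in F^1$, and
  $\omega\in F^2$ by Lemma~\ref{lem:ext}(d).

  Let $\varphi$ be a leading term of $\omega$. Since
  $\partial_z\omega=0$ for all $z\in Z$, Lemma~\ref{lem:ext}(c) shows
  that
  \[
    \varphi=\sum_{i,j}s_{ij}\,u_i\otimes e_j
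    +\sum_iu_i\otimes\beta v_i
    \qquad\text{with $s_{ij}\in\F_q$ and $v_i\in V^*\otimes\F_q$.}
  \]
  Observe that
  \begin{equation}
    \label{eq:square}
    \beta(e_i^2)=0 .
  \end{equation}
  Indeed, $e_i^2=0$ if $p$ is odd, and $\beta$ vanishes on squares if
  $p=2$. The condition in Lemma~\ref{lem:ext}(a) therefore reads
  \[
    \sum_{i<j}(s_{ij}+s_{ji})\,\beta(x_iy_ix_jy_j)
    +\sum_i\beta(x_iy_i)\,\beta v_i=0 .
  \]
  Expand the left side in the basis of Lemma~\ref{lem:elem}(a). For
  $i<j$, the coefficient of $y_ix_jy_j$ is
  $(s_{ij}+s_{ji})\beta x_i$. The coefficient of $y_i$ is
  $\beta x_i\,\beta v_i$. Hence $s_{ji}=-s_{ij}$ for $i\neq j$, and
  $v_i=0$ for all $i$, so that
  \[
    \varphi=\sum_is_{ii}\,u_i\otimes e_i
    +\sum_{i<j}s_{ij}\,(u_i\otimes e_j-u_j\otimes e_i).
  \]
  Because $\varphi$ is fixed by the Frobenius automorphism, the first
  sum is $\varphi_c$ with $c=s_{00}$. The second sum then lies in
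  $E_2^{2,1}\cap(B\otimes\F_q)=B$. By Lemma~\ref{lem:ext}(b),
  $\varphi_c$ is a leading term of $\omega$.

  If $\varphi_{c'}$ is also a leading term of $\omega$, then
  $\varphi_{c-c'}$ is a leading term of $0$, and $c=c'$ by
  Lemma~\ref{lem:test}.
\end{proof}

\begin{defn}
  \label{def:kappa}
  For $\omega\in H^3_{\nr}(G)$, the invariant $\kappa(\omega)$ is the
  element $c\in\F_q$ such that $\varphi_c$ is a leading term of
  $\omega$. Since $\varphi_c$ is additive in $c$, this defines a
  homomorphism
  \[
    \kappa\colon H^3_{\nr}(G)\to\F_q .
  \]
\end{defn}

\begin{prop}
  \label{prop:onto}
  The map $\kappa$ is surjective.
\end{prop}

\begin{proof}
  Let $c\in\F_q$. By~\eqref{eq:square} and Lemma~\ref{lem:ext}(a),
  there is a class $\omega$ with leading term $\varphi_c$. For
  $z\in Z$ we have $\varphi_c(z)=\lambda(e)$, where
  $\lambda(u)=\Tr(czu)$. Lemma~\ref{lem:ext}(c) therefore shows that
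  the residues at central elements vanish for \emph{every} class with
  leading term $\varphi_c$. By~\eqref{eq:alt}, for each line
  $L\subset V$ the form $\alt(\omega|_{A_L})$ factors through
  $A_L/Z=L$, and so defines an element
  $\alpha_L(\omega)\in\Lambda^3L^*$. It remains to modify $\omega$,
  without changing its leading term, so that all these elements
  vanish.

  The group $T=\F_q^\times$ acts on $G$ by the automorphisms
  \[
    (x,y,u)\mapsto(tx,ty,t^2u),
  \]
  which preserve each $A_L$. The element $t$ pulls $\varphi_c$ back to
  $\varphi_{t^4c}$. The algebra $\F_p[T]$ is a product of fields, and
  its homomorphisms to $\F_q$ are induced by the characters
  $t\mapsto t^n$ with $n\in\Z/(q-1)\Z$. Two of them have the same
  kernel exactly when the exponents differ by a factor that is a power
  of $p$. We may therefore choose $\varepsilon\in\Z[T]$ that is sent
  to $1$ when $n\equiv4p^l$ for some $l$, and to $0$ otherwise. Then
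  $\varphi_c$ is a leading term of $\varepsilon\omega$, and
  $\alpha_L(\varepsilon\omega)=\varepsilon\,\alpha_L(\omega)$.

  We claim that $\varepsilon$ annihilates $\Lambda^3L^*$. This space
  is zero if $f\leq2$, so let $f\geq3$. The group $T$ acts on
  $\Lambda^3L^*\otimes\F_q$ by the characters with exponents
  \[
    n=p^i+p^j+p^k,\qquad 0\leq i<j<k<f .
  \]
  Modulo $q-1$, this set of exponents is stable under multiplication
  by $p$. None of them is congruent to $4$, because
  $7\leq n\leq q-1$. The claim follows. By~\eqref{eq:alt}, the
  residues of $\varepsilon\omega$ at noncentral elements vanish as
  well. Thus $\varepsilon\omega$ is unramified, and
  $\kappa(\varepsilon\omega)=c$.
\end{proof}

The description of the kernel of $\kappa$ rests on a lemma of linear
algebra.

\begin{lemma}
  \label{lem:lines}
  If $\alpha\in\Lambda^dV^*\otimes\F_q$ restricts to zero on every
  $\F_q$-line of $V$, then $\alpha$ lies in the ideal generated by
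  $x_0\wedge y_0,\ldots,x_{f-1}\wedge y_{f-1}$.
\end{lemma}

\begin{proof}
  On the line $y=tx$ we have $y_i=t^{p^i}x_i$, so the generators of
  the ideal vanish there. For $J\subset I\subset\{0,\ldots,f-1\}$ with
  $|I|=d$, let $m_{I,J}$ be the monomial obtained from
  $x_I=\bigwedge_{i\in I}x_i$ by replacing $x_i$ with $y_i$ for
  $i\in J$. Modulo the ideal, $\alpha$ is a linear combination
  $\sum a_{I,J}m_{I,J}$. Its restriction to the line $y=tx$ is
  \[
    \sum_I\Bigl(\sum_{J\subset I}a_{I,J}\,t^{n(J)}\Bigr)x_I,
    \qquad\text{where } n(J)=\sum_{i\in J}p^i .
  \]
  Each inner sum must vanish for all $t\in\F_q$. The exponents $n(J)$
  are distinct and smaller than $q$, hence all the $a_{I,J}$ are zero.
\end{proof}

\begin{prop}
  \label{prop:kernel}
  The kernel of $\kappa$ consists of the unramified classes that are
  inflated from $V$, and all these classes are negligible.
\end{prop}

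\begin{proof}
  The first assertion follows from Lemma~\ref{lem:ext}(b). Let
  $\gamma\in H^3(V)$ be a class whose inflation is unramified. Since
  the groups $A_L$ are abelian, $\alt(\gamma)$ vanishes on every line.
  By Lemma~\ref{lem:lines}, it lies in the $\F_q$-span, and therefore
  in the $\F_p$-span, of the forms
  $\alt\bigl(\nu(\lambda(e)\chi)\bigr)$ with $\lambda\in Z^*$ and
  $\chi\in V^*$. The classes $\nu(\lambda(e)\chi)$ inflate to zero, so
  we may assume that $\alt(\gamma)=0$. Then $\gamma$ is a sum of
  products of first Chern classes by Lemma~\ref{lem:elem}(c), and its
  inflation is negligible by Theorem~\ref{thm:Peyre}(a).
\end{proof}

\section{Nontriviality of the unramified classes}
\label{sec:nontriv}

We keep the notation of Section~\ref{sec:kappa}. To compute the
unramified cohomology of $\C(G)$, it remains to evaluate $\kappa$ on
Chern classes.

Let $\rho$ be an irreducible representation of $G$ that is not trivial
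on $Z$. Its character vanishes outside $Z$, because a noncentral
element $g$ is conjugate to all the elements of $gZ$. By the
orthogonality relations, $\rho$ has degree $q$. Suppose moreover that
$p=2$ and $\rho(z)=-1$. A generator of $G_z$ then has trace $0$ and
square $-1$, so each primitive fourth root of unity is an eigenvalue
of multiplicity $q/2$. If $\zeta$ is a generator of $H^2(G_z,\Z)$, the
total Chern class of $\rho|_{G_z}$ is $(1-\zeta^2)^{q/2}$, hence
\begin{equation}
  \label{eq:C4}
  c_2(\rho)|_{G_z}=-\tfrac q2\,\zeta^2
  \qquad\text{in $H^4(G_z,\Z)=(\Z/4\Z)\,\zeta^2$.}
\end{equation}

\begin{prop}
  \label{prop:Chern}
  If $q$ is neither a prime nor $4$, then $\kappa$ vanishes on
  $H^3_{\ngl}(G)$.
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:test}, it suffices to show that each generator in
  Theorem~\ref{thm:Peyre}(a) restricts on each $G_z$ to a class
  inflated from $V_z$. This is clear for products of first Chern
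  classes, since the linear characters of $G$ are trivial on $Z$. It
  is also clear for $c_2(\rho)$ when $\rho(z)=1$, since $\rho|_{G_z}$
  then factors through $V_z$. So let $\rho$ be irreducible with
  $\rho(z)\neq1$.

  If $p=2$, then $8$ divides $q$, and $c_2(\rho)|_{G_z}=0$
  by~\eqref{eq:C4}.

  Now let $p$ be odd. The group $G_z\simeq U_3(\F_p)$ has a unique
  irreducible representation $\rho_0$ on which $z$ acts by the scalar
  $\rho(z)$, and $\rho_0$ has degree $p$. Hence $\rho|_{G_z}$ is the
  sum of $m=q/p$ copies of $\rho_0$, and
  \[
    c_2(\rho)|_{G_z}=m\,c_2(\rho_0)+\tbinom m2\,c_1(\rho_0)^2 .
  \]
  The last term is inflated from $V_z$, because $z$ is a commutator in
  $G_z$. For the first term, we use the filtration of $H^3(G_z)$
  attached to the central subgroup $\F_pz$. The restriction of
  $c_2(\rho_0)$ to this subgroup is a multiple of $\binom p2$, so it
  is zero. Since $H^2(\F_pz)=0$, we have $F^1=F^2$, and therefore
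  $c_2(\rho_0)\in F^2$. The quotient $F^2/F^3$ is annihilated by $p$,
  and $p$ divides $m$ because $q$ is not a prime. Thus
  $m\,c_2(\rho_0)\in F^3$, as required.
\end{proof}

\begin{thm}
  \label{thm:main}
  If $q$ is neither a prime nor $4$, then $\kappa$ induces an
  isomorphism
  \[
    H^3_{\nr}\bigl(\C(U_3(\F_q)),\Q/\Z\bigr)
    \stackrel{\sim}{\longrightarrow}\F_q .
  \]
  In particular, $\C(U_3(\F_q))$ is not retract rational over $\C$.
\end{thm}

\begin{proof}
  The map $\kappa$ is surjective by Proposition~\ref{prop:onto}, and
  its kernel is $H^3_{\ngl}(G)$ by Propositions~\ref{prop:kernel}
  and~\ref{prop:Chern}. It remains to apply
  Theorem~\ref{thm:Peyre}(c).
\end{proof}

\begin{remark}
  \label{rem:Brauer}
  The unramified Brauer group of $\C(G)$ is trivial. By~\cite{Bog}, it
  is the group of classes in $H^2(G)$ that vanish on all abelian
  subgroups. Such a class vanishes on $Z$ and on the subgroups
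  generated by $Z$ and one further element. Its components in
  $E^{0,2}$ and $E^{1,1}$ are therefore zero, so it is inflated from a
  class $\alpha\in H^2(V)=\Lambda^2V^*$. The form $\alpha$ vanishes on
  every line. By Lemma~\ref{lem:lines}, it is equal to
  $\nu(\lambda(e))$ for some $\lambda\in Z^*$, and its inflation is
  zero.
\end{remark}

\begin{remark}
  Let $X$ be a smooth projective variety with function field $\C(G)$.
  Since $X$ is unirational, a theorem of
  Colliot-Th\'el\`ene--Voisin~\cite{CTV} identifies
  $H^3_{\nr}(\C(G),\Q/\Z)$ with the group of integral Hodge classes of
  degree~$4$ on $X$ modulo algebraic classes. In the situation of
  Theorem~\ref{thm:main}, the integral Hodge conjecture thus fails for
  $X$, and the algebraic classes have index exactly $q$.
\end{remark}

\section{Unitriangular groups and Sylow subgroups}
\label{sec:Lie}

By Theorem~\ref{thm:Peyre}(a) and (b), the pullback along any
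homomorphism of finite groups preserves negligible classes and
unramified classes. By part~(c) of the same theorem,
\[
  \mathcal{H}(G)=H^3_{\nr}(\C(G),\Q/\Z)
\]
is therefore a contravariant functor of $G$. It vanishes on abelian
groups, whose fields of invariants over $\C$ are rational. If $G_0$ is
a retract of $G$, then $\mathcal{H}(G_0)$ is a direct summand of
$\mathcal{H}(G)$.

If $\mathcal{H}(G)\neq0$, then $k(G)$ is not retract rational over any
field $k$ of characteristic~$0$. Indeed, a retraction would be defined
over a finitely generated subfield of $k$, and such a subfield embeds
in $\C$.

\begin{thm}
  \label{thm:Un}
  Assume that $q$ is neither a prime nor $4$, and let $n\geq3$. Then
  $\mathcal{H}(U_n(\F_q))$ has a direct summand isomorphic to
  $\F_q^{\,n-2}$. For every field $k$ of characteristic~$0$, the field
  $k(U_n(\F_q))$ is not retract rational over $k$. In particular, it
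  is not stably rational, and $U_n(\F_q)$ has no generic polynomial
  over $k$.
\end{thm}

\begin{proof}
  For $1\leq a\leq n-2$, let $s_a\colon U_3(\F_q)\to U_n(\F_q)$ be the
  embedding as the diagonal block in rows and columns $a$, $a+1$,
  $a+2$. Let $r_a\colon U_n(\F_q)\to U_3(\F_q)$ be the homomorphism
  that extracts this block. Then $r_a\circ s_a$ is the identity. For
  $a\neq b$, the image of $r_a\circ s_b$ is abelian, so this map
  induces zero on $\mathcal{H}$. The maps $r_a$ thus define a split
  injection
  \[
    \mathcal{H}(U_3(\F_q))^{n-2}\to\mathcal{H}(U_n(\F_q)),
  \]
  and the result follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{thm}
  \label{thm:Lie}
  Let $\mathbf{G}$ be an absolutely almost simple algebraic group over
  $\F_q$, and let $U$ be a Sylow $p$-subgroup of $\mathbf{G}(\F_q)$.
  Assume that one of the following conditions holds:
  \begin{enumerate}
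  \item[(a)]
    $q$ is neither a prime nor $4$, and $\mathbf{G}$ has $\F_q$-rank
    at least $3$ or is of type $A_2$, ${}^2A_2$ or ${}^2A_4$;
  \item[(b)]
    $q\neq2$, and $\mathbf{G}$ is of type ${}^2E_6$ or of type
    ${}^2A_n$ with $n\geq5$.
  \end{enumerate}
  Then $\mathcal{H}(U)\neq0$, and $k(U)$ is not retract rational over
  any field $k$ of characteristic~$0$.
\end{thm}

\begin{proof}
  We may take for $U$ the group of rational points of the unipotent
  radical of a Borel subgroup. Let $J$ be a Galois-stable set of nodes
  of the Dynkin diagram. The Levi decomposition of the corresponding
  parabolic subgroup shows that the intersection $U_J$ of $U$ with the
  standard Levi subgroup is a retract of $U$. It is enough to choose
  $J$ so that $\mathcal{H}(U_J)\neq0$.

  If $\mathbf{G}$ is of type ${}^2E_6$, or of type ${}^2A_n$ with
  $n\geq5$, the diagram contains a subdiagram $J$ of type
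  $A_2\times A_2$ whose components are interchanged by the Galois
  action. Then $U_J\simeq U_3(\F_{q^2})$, and Theorem~\ref{thm:main}
  applies because $q^2\neq4$.

  The remaining types of rank at least~$3$ are $A_n$, $B_n$, $C_n$
  with $n\geq3$, the types $D_n$ and ${}^2D_n$ with $n\geq4$, and
  $E_6$, $E_7$, $E_8$, $F_4$. For these types, and for $A_2$, the
  diagram contains a subdiagram $J$ of type $A_2$ whose nodes are
  fixed. Then $U_J\simeq U_3(\F_q)$, and Theorem~\ref{thm:main}
  applies again.

  For ${}^2A_2$ and ${}^2A_4$, let $J$ consist of the two middle
  nodes. Then $U_J$ is a Sylow $p$-subgroup of $\mathrm{SU}_3(q)$. Its
  center is its commutator subgroup, the quotient by the center is
  $\F_{q^2}$, and the commutator map is $(a,b)\mapsto ab^q-a^qb$. This
  is a nonzero alternating $\F_q$-bilinear map from a plane to a line,
  so $U_J$ is isoclinic to $U_3(\F_q)$. By a theorem of
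  Bogomolov--B\"ohning~\cite[Th.~6]{BB}, isoclinic groups have stably
  isomorphic fields of invariants over $\C$. Hence
  $\mathcal{H}(U_J)\simeq\mathcal{H}(U_3(\F_q))\neq0$.
\end{proof}

\section*{Appendix: The field with four elements}
\setcounter{section}{1}
\setcounter{prop}{0}
\renewcommand{\thesection}{\Alph{section}}

Theorem~\ref{thm:main} leaves out the prime fields and $\F_4$. In the
first case $\C(U_3(\F_p))$ is rational by~\cite{CK}, so its unramified
cohomology vanishes. Over $\F_4$, the classes constructed in
Section~\ref{sec:kappa} still exist, but they are accounted for by
Chern classes.

\begin{thm}
  \label{thm:four}
  $H^3_{\nr}\bigl(\C(U_3(\F_4)),\Q/\Z\bigr)=0$.
\end{thm}

\begin{proof}
  Let $G=U_3(\F_4)$. For each of the three nontrivial characters
  $\lambda\colon Z\to\{\pm1\}$, let $\rho_\lambda$ be an irreducible
  representation with central character $\lambda$. The class
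  $c_2(\rho_\lambda)$ is negligible, hence unramified. Put
  $c_\lambda=\kappa\bigl(c_2(\rho_\lambda)\bigr)$.

  Let $z\in Z$ be nonzero. If $\lambda(z)=1$, then
  $c_2(\rho_\lambda)|_{G_z}$ is inflated from $V_z$. If
  $\lambda(z)=-1$, then~\eqref{eq:C4} gives
  $c_2(\rho_\lambda)|_{G_z}=2\zeta^2\neq0$. This class is not inflated
  from $V_z$, because the image of the inflation map is generated by
  $(2\zeta)^2=0$. By Lemma~\ref{lem:test}, it follows that
  \[
    \lambda(z)=(-1)^{\Tr(c_\lambda z^2)}\qquad\text{for all $z\in Z$.}
  \]
  The $c_\lambda$ are therefore the three nonzero elements of $\F_4$,
  and $\kappa$ maps $H^3_{\ngl}(G)$ onto $\F_4$. Since the kernel of
  $\kappa$ is contained in $H^3_{\ngl}(G)$ by
  Proposition~\ref{prop:kernel}, every unramified class is negligible.
\end{proof}

\begin{remark}
  The group $U_3(\F_4)$ has order $64$ and belongs to the isoclinism
  family $\Phi_{13}$, the one family of that order for which
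  Noether's problem was left undecided by
  Chu--Hu--Kang--Kunyavski\u\i~\cite{CHKK}; see also~\cite{HKY20}. By
  Theorem~\ref{thm:four} and~\cite[Th.~6]{BB}, unramified cohomology
  of degree~$3$ gives no obstruction for any group in this family.
\end{remark}

\end{document}
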